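\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb,esint,enumitem,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\setenumerate{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ess{\operatorname{ess}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\oU}{\overline{U}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fF}{\mathfrak{F}}
\calclayout

\begin{document}

\title[Compactness, approximation, and the essential norm]{Complex interpolation of compact operators under the approximation property, and the interpolation problem for the essential norm}
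\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Calder\'on's problem on the complex interpolation of compact operators has an affirmative answer whenever the target couple is regular and the target space at the compact endpoint has the approximation property. The other three spaces are arbitrary. We also prove a logarithmically convex estimate for the measure of non-compactness when, at each endpoint, the domain or the target is either UMD or reflexive with the approximation property. For regular target couples of reflexive spaces with the approximation property, and for couples of order continuous function lattices with the bounded approximation property, we show that the essential norm interpolates if and only if the interpolated target has the bounded compact approximation property. This condition can fail for uniformly convex function lattices, which confirms a conjecture of Aksoy and Tylli. Applications to multilinear operators, analytic families, and variable exponent Lebesgue spaces are included.
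\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $T$ be a bounded linear operator between two Banach couples $(X_0,X_1)$ and $(Y_0,Y_1)$, and suppose that $T:X_0\to Y_0$ is compact. One of the oldest questions of interpolation theory is whether $T$ is then compact between the interpolated spaces. Krasnosel'ski{\u\i} \cite{Kra60} proved this for Lebesgue spaces in 1960. For the real method it holds for all couples, by work of Cwikel \cite{Cwi92} and of Cobos, K\"uhn, and Schonbek \cite{CKS92}. For the complex method the question goes back to Calder\'on \cite{Cal64}. Its history is surveyed in \cite{CR14}, and it is recorded as open in the recent paper of Mar\'in \cite{Mar26}.

The affirmative results in the literature are mainly of two kinds. The first kind uses special structure. Cwikel and Kalton \cite{CK95} treated the cases in which $X_0$ is a UMD space, $Y_0$ is itself a complex interpolation space between $Y_1$ and some other space, or $(X_0,X_1)$ is a couple of function lattices. Certain lattice targets are treated in \cite{Cwi10}. The second kind begins with Calder\'on \cite[\S\S 9.6, 10.4]{Cal64} and Persson \cite{Per64}, and includes \cite{TE81,Mar26}. It uses approximations of the identity which are \emph{uniformly bounded on $Y_0$ and $Y_1$ simultaneously}. This is a condition on the relative position of the two spaces, and it can fail even when each of them has very good approximation properties.

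Our main result is that no bound on the approximating operators is needed, on either space. We show (cf. Theorem \ref{thm:calderon}) that
\begin{equation}\label{eq:intro-main}
\parbox{12.3cm}{\begin{center}
if $Y_0$ has the approximation property and $Y_0\cap Y_1$ is dense in $Y_0$, then compactness of $T:X_0\to Y_0$ implies compactness of $T:[X_0,X_1]_\theta\to[Y_0,Y_1]_\theta$ for every $\theta\in(0,1)$.
\end{center}}
\end{equation}
Thus $Y_0$ may be $L^1$, a space $C(K)$, the Hardy space $H^1$, the trace class, or any space with a Schauder basis. Apart from the density condition, nothing is asked of $X_0$, $X_1$, or $Y_1$.

There are two standard ways of making the question quantitative. One uses the ball measure of non-compactness $\beta(T)$, recalled in Section \ref{sec:prelim}, and the other uses the essential norm
\[
\|T\|^{\ess}_{X\to Y}:=\inf\big\{\|T-K\|_{X\to Y}:\ K:X\to Y\text{ compact}\big\}.
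\]
Under the real method, $\beta$ is logarithmically convex up to a constant for all couples \cite{CFM99}. Under the complex method, such estimates were known for particular classes of couples (cf. \cite{TE81,Szw15}). Theorem \ref{thm:beta} gives this estimate for a regular target couple as soon as, for each $j$ separately, one of the two spaces $X_j$, $Y_j$ is UMD or is reflexive with the approximation property.

For the essential norm and an interpolation method $\fF$ of exponent $\theta$, the corresponding inequality is
\begin{equation}\label{eq:ess}
\|T\|^{\ess}_{\fF(X_0,X_1)\to\fF(Y_0,Y_1)}\le C\big(\|T\|^{\ess}_{X_0\to Y_0}\big)^{1-\theta}\big(\|T\|^{\ess}_{X_1\to Y_1}\big)^{\theta}.
\end{equation}
Aksoy and Tylli \cite{AT05} proved it for the real method under compact approximation conditions, and conjectured that it fails in general. Mar\'in \cite{Mar26} asked which assumptions yield such estimates. He obtained them, for general methods, when the targets are function lattices on which the Hardy--Littlewood maximal operator is bounded and the endpoint norms are order continuous.

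Suppose that $Y_0$ and $Y_1$ are order continuous function lattices with the bounded approximation property, or that they form a regular couple of reflexive spaces with the approximation property. For the complex method, and for the real method with finite second index, we prove (cf. Theorem \ref{thm:ess}) that
\begin{equation}
\parbox{11.5cm}{\begin{center}
\eqref{eq:ess} holds for all $(X_0,X_1)$ and all $T$ if and only if $\fF(Y_0,Y_1)$ has the bounded compact approximation property.
\end{center}}
\end{equation}

Section \ref{sec:examples} shows that this condition is not automatic. We construct two uniformly convex function lattices on $[0,1]$ such that the dyadic averaging operators are uniformly bounded on each, along two different subsequences, while all their real and complex interpolation spaces fail the compact approximation property. This confirms the conjecture of Aksoy and Tylli (cf. Theorem \ref{thm:AT}).

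The same lattices show that \eqref{eq:intro-main} depends on the method. It fails for a suitable exact interpolation functor of exponent $\theta$, even when $T$ is compact at both endpoints (cf. Theorem \ref{thm:functor}). The preprint \cite{Pus26} announces that two-sided compactness is interpolated whenever boundedness is. By Theorem \ref{thm:functor}, such a principle requires further restrictions, and we do not use it.

The proof of \eqref{eq:intro-main} is short. As in \cite{CK95}, we pair analytic functions in the couple with analytic functions in the dual couple. The new step is to pass to a weak limit of the resulting scalar functions \emph{before} applying the three lines inequality. Finite rank corrections disappear in this limit, however large their norms are. One may therefore use different corrections on different parts of the boundary. This is done in Section \ref{sec:compact}, and the quantitative results follow in Section \ref{sec:quant}.

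Finally, Section \ref{sec:appl} gives two applications. The first extends \eqref{eq:intro-main} to multilinear operators and analytic families. The second establishes \eqref{eq:ess} for weighted variable exponent Lebesgue spaces, with no regularity of the exponents and no condition on the weights.

\section{Preliminary matters}\label{sec:prelim}

\subsection{The complex method}

All spaces are complex, and $\theta\in(0,1)$. For a Banach couple $\oY=(Y_0,Y_1)$, we give $\Delta(\oY):=Y_0\cap Y_1$ the maximum of the two norms, and write $Y_j^\circ$ for its closure in $Y_j$. The couple is {\tt regular} if $Y_j^\circ=Y_j$ for $j=0,1$. The notation $T:\oX\to\oY$ means that $T:X_0+X_1\to Y_0+Y_1$ is linear, with bounded restrictions $T_j:X_j\to Y_j$.

Let $\mathbb S:=\{0<\operatorname{Re}z<1\}$, with boundary lines $\partial_j:=\{\operatorname{Re}z=j\}$. For $\zeta\in\partial_j$ we put $\|y\|_\zeta:=\|y\|_{Y_j}$. The space $\cF(\oY)$ consists of the bounded continuous functions $F:\overline{\mathbb S}\to Y_0+Y_1$ which are analytic in $\mathbb S$ and whose restrictions to $\partial_j$ are continuous into $Y_j$ and vanish at infinity. Its norm is $\|F\|:=\sup_{\zeta\in\partial\mathbb S}\|F(\zeta)\|_\zeta$. The space $Y_\theta=[Y_0,Y_1]_\theta$ is the set of values $F(\theta)$, with the quotient norm. We write $T_\theta$ for $T:X_\theta\to Y_\theta$.

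Let $\cG(\oY)$ be the set of finite sums $\sum_k\varphi_k(z)y_k$ with $\varphi_k\in\cF(\mathbb C,\mathbb C)$ and $y_k\in\Delta(\oY)$. It is dense in $\cF(\oY)$. In particular, $F(\partial_j)\subseteq Y_j^\circ$ for $F\in\cF(\oY)$, and
\begin{equation}\label{eq:regular}
\text{replacing $\oY$ by $(Y_0^\circ,Y_1^\circ)$ changes neither $\cF(\oY)$ nor $Y_\theta$}
\end{equation}
(cf. \cite[Section 4.2]{BL76}). We use Calder\'on's duality theorem in the following form.

\begin{lemma}\label{lem:dual}
Let $y_0\in\Delta(\oY)$ and $\varepsilon>0$. There is a bounded continuous function $G:\overline{\mathbb S}\to\Delta(\oY)^*$, analytic in $\mathbb S$, such that
\[
|\langle y_0,G(\theta)\rangle|\ge\|y_0\|_{Y_\theta}-\varepsilon,\qquad
|\langle y,G(\zeta)\rangle|\le\|y\|_\zeta\quad\text{for all }y\in\Delta(\oY),\ \zeta\in\partial\mathbb S.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:regular} we may assume that $\oY$ is regular. Choose $y^*\in Y_\theta^*$ with $\|y^*\|<1$ and $|y^*(y_0)|>\|y_0\|_{Y_\theta}-\varepsilon$. By \cite[Theorem 4.5.1]{BL76}, $Y_\theta^*$ is isometrically the upper complex space $[Y_0^*,Y_1^*]^\theta$. This means that $y^*=g'(\theta)$ for a continuous function $g:\overline{\mathbb S}\to\Delta(\oY)^*$ of at most linear growth, analytic in $\mathbb S$, with
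\[
\|g(j+is)-g(j+it)\|_{Y_j^*}\le|s-t|,\qquad j=0,1,\quad s,t\in\mathbb R.
\]
Take $G(z):=(g(z+ih)-g(z))/(ih)$ with $h>0$ small. It is bounded by the Phragm\'en--Lindel\"of principle.
\end{proof}

Let $\omega$ be the harmonic measure of $\mathbb S$ at $\theta$. It has the same null sets as arc length, and $\omega(\partial_0)=1-\theta$, $\omega(\partial_1)=\theta$. Barred integrals denote averages. A conformal map of $\mathbb S$ onto the disc sending $\theta$ to $0$ carries $\omega$ to normalized arc length. We use this map to define trigonometric polynomials on $\partial\mathbb S$ and the Hardy space $H^2\subseteq L^2(\omega)$. A bounded sequence in $H^2$ converges weakly if and only if it converges pointwise in $\mathbb S$. Moreover,
\begin{equation}\label{eq:jensen}
\log|h(\theta)|\le\int_{\partial\mathbb S}\log|h|\,d\omega,\qquad h\in H^2.
\end{equation}

Let $\cR$ be the orthogonal projection of $L^2(\omega)$ onto $H^2$, and let $\cR^\perp:=I-\cR$. A Banach space $Z$ is a {\tt UMD space} if and only if $\cR^\perp$ extends boundedly to $L^2(\omega;Z)$ (cf. \cite[Chapter 5]{HNVW16}). We denote by $\rho(Z)$ the maximum of $1$ and the norm of this extension. UMD spaces are reflexive. The constant $\rho$ does not increase on passing to subspaces or quotients, and $\rho(Z\oplus_2Z')=\max\{\rho(Z),\rho(Z')\}$.

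\subsection{Approximation properties}

A Banach space has the {\tt approximation property} (AP) if its identity is a limit of finite rank operators, uniformly on compact sets. It has the {\tt bounded approximation property} (BAP) with constant $\lambda$ if these operators can be chosen with norm at most $\lambda$. In that case it suffices to consider finite sets. Allowing compact operators in place of finite rank ones defines the {\tt compact} and the {\tt bounded compact approximation properties} (CAP and BCAP). By a theorem of Grothendieck (cf. \cite[Chapters 4 and 5]{Rya02}),
\begin{equation}\label{eq:groth}
\text{if $Z$ is reflexive with the AP, then $Z$ and $Z^*$ have the BAP with constant $1$.}
\end{equation}

The {\tt measure of non-compactness} $\beta(T)$ of $T:X\to Y$ is the infimum of the numbers $b>0$ such that the image $T(B_X)$ of the unit ball is covered by finitely many balls of radius $b$. Clearly $\beta(T)\le\|T\|^{\ess}$. If $P:Y\to Y$ moves each center of such a covering by at most $\varepsilon$, then
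\begin{equation}\label{eq:net}
\|T-PT\|\le(1+\|P\|)\,b+\varepsilon.
\end{equation}
This gives the inequality of Lebow and Schechter \cite{LS71}:
\begin{equation}\label{eq:LS}
\|T\|^{\ess}_{X\to Y}\le(1+\lambda)\beta(T)\quad\text{if $Y$ has the BCAP with constant $\lambda$.}
\end{equation}

\begin{definition}
An operator $R:\oX\to\oY$ is {\tt adapted} if $R=\sum_{k=1}^d\xi_k(\cdot)\,y_k$ with $\xi_k\in(X_0+X_1)^*$ and $y_k\in\Delta(\oY)$. The space $Y_j$ has the {\tt adapted BAP} with constant $\lambda$ if its identity is a pointwise limit of a net of adapted operators $P:\oY\to\oY$ with $\|P\|_{Y_j\to Y_j}\le\lambda$.
\end{definition}

No bound on $Y_{1-j}$ is required in this definition. We shall use the following consequence of the Hahn--Banach theorem:
\begin{equation}\label{eq:dense}
\parbox{12cm}{\begin{center}
if a reflexive space $Z$ is continuously embedded in $X_0+X_1$, then the restrictions of the elements of $(X_0+X_1)^*$ are norm dense in $Z^*$.
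\end{center}}
\end{equation}

By a {\tt couple of function lattices} we mean two Banach spaces $Y_0,Y_1$ of measurable functions on a $\sigma$-finite space $(\Sigma,\mu)$ with the following two properties. First, $|f|\le|g|$ and $g\in Y_j$ imply $f\in Y_j$ and $\|f\|_{Y_j}\le\|g\|_{Y_j}$. Second, there are measurable sets $\Sigma_k\uparrow\Sigma$ such that $\mathbf 1_{\Sigma_k}\in Y_j$ and restriction maps $Y_j$ boundedly into $L^1(\Sigma_k)$, for all $k$ and $j$.

\begin{lemma}\label{lem:adapted}
Fix $j\in\{0,1\}$. In (a) and (b), assume that $\Delta(\oY)$ is dense in $Y_j$.
\begin{enumerate}
\item If $Y_j$ has the AP, $K\subseteq Y_j$ is compact, and $\varepsilon>0$, then there is an adapted $P:\oY\to\oY$ with $\|y-Py\|_{Y_j}\le\varepsilon$ for all $y\in K$.
\item If $X_j$ is reflexive, then every finite rank operator $X_j\to Y_j$ is a norm limit of adapted operators. If $Y_j$ is reflexive with the AP, then it has the adapted BAP with constant $1$.
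\item If $\oY$ is a couple of function lattices, and $Y_j$ has order continuous norm and the BAP, then $Y_j$ has the adapted BAP.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a finite rank operator $\sum_k\eta_k(\cdot)y_k$ on $Y_j$ which is within $\varepsilon/2$ of the identity on $K$. The vectors $y_k$ can be approximated by elements of $\Delta(\oY)$. It remains to approximate a given $\eta\in Y_j^*$, uniformly on $K$, by elements of $(Y_0+Y_1)^*$. If this were impossible, there would be a complex Borel measure $\nu$ on $K$ with $\int\eta\,d\nu\ne0$ and $\int\xi\,d\nu=0$ for all $\xi\in(Y_0+Y_1)^*$. The Bochner integral $\int_Ky\,d\nu(y)$ would then be non-zero in $Y_j$ and zero in $Y_0+Y_1$, which is absurd.

The first assertion in (b) follows from \eqref{eq:dense}. The second follows from the first and \eqref{eq:groth}.

For (c), order continuity implies that bounded functions supported in some $\Sigma_k$ are dense in $Y_j$, and that every functional on $Y_j$ is given by integration against a function. Let $Pf=\sum_i(\int fg_i\,d\mu)\,y_i$ be a finite rank operator on $Y_j$. After a small perturbation, $y_i\in\Delta(\oY)$. Put $A_k:=\{x\in\Sigma_k:\max_i|g_i(x)|\le k\}$. The operators $f\mapsto P(\mathbf 1_{A_k}f)$ are adapted, have norm at most $\|P\|$ on $Y_j$, and converge pointwise to $P$.
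\end{proof}

\section{Compactness under the complex method}\label{sec:compact}

\subsection{An asymptotic three lines inequality}

The next definition measures the oscillation of a sequence on a part of the boundary, modulo analytic functions with values in a fixed finite-dimensional space.

\begin{definition}\label{def:defect}
Let $(F_n)$ be a bounded sequence in $\cF(\oY)$, and let $E\subseteq\partial\mathbb S$ have positive measure. We say that $(F_n)$ has {\tt defect at most} $a$ on $E$ if there are vectors $y_1,\dots,y_d\in\Delta(\oY)$ and bounded sequences $(h_{n,1})_n,\dots,(h_{n,d})_n$ in $H^2$ such that the functions $A_n:=\sum_{k=1}^dh_{n,k}\,y_k$ satisfy
\[
\limsup_{n,m\to\infty}\fint_E\big\|(F_n-A_n)(\zeta)-(F_m-A_m)(\zeta)\big\|_\zeta\,d\omega(\zeta)\le a.
\]
\end{definition}

This property passes to subsequences. The point of the next proposition is that the size of the functions $A_n$ does not enter the conclusion.

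\begin{proposition}\label{prop:key}
Let $\oY$ be any Banach couple, and let $\partial\mathbb S=E_0\cup E_1$ be a partition into sets of positive measure. If a bounded sequence $(F_n)$ in $\cF(\oY)$ has defect at most $a_i$ on $E_i$ for $i=0,1$, then
\[
\inf_{n\ne m}\|F_n(\theta)-F_m(\theta)\|_{Y_\theta}\le a_0^{\omega(E_0)}a_1^{\omega(E_1)}.
\]
\end{proposition}

\begin{proof}
Call the infimum $r$, and let $(A_n^i)_n$ be the functions given by Definition \ref{def:defect} for $E_i$. Pass to a subsequence along which all their coefficients converge weakly in $H^2$. Then
\[
A^i_{n+1}-A^i_n=\sum_kg^i_{n,k}\,y^i_k,
\]
where each sequence $(g^i_{n,k})_n$ is bounded in $H^2$ and tends to $0$ pointwise in $\mathbb S$. Choose $D_n\in\cG(\oY)$ with $\|D_n-(F_{n+1}-F_n)\|\le1/n$. Then
\begin{equation}\label{eq:key1}
\limsup_{n\to\infty}\fint_{E_i}\Big\|D_n-\sum_kg^i_{n,k}\,y_k^i\Big\|_\zeta\,d\omega\le a_i.
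\end{equation}

Let $G_n$ be given by Lemma \ref{lem:dual} for $y_0=D_n(\theta)$ and $\varepsilon=1/n$, and define
\[
c_n(z):=\langle D_n(z),G_n(z)\rangle,\qquad e_n^i(z):=\sum_kg^i_{n,k}(z)\langle y_k^i,G_n(z)\rangle.
\]
By the maximum principle, the analytic functions $c_n$ are uniformly bounded. Also $|c_n(\theta)|\ge r-2/n$. Along a subsequence, $c_n$ converges weakly to some $c\in H^2$, and $|c(\theta)|\ge r$.

The maximum principle also gives $|\langle y_k^i,G_n(z)\rangle|\le\|y_k^i\|_{\Delta(\oY)}$ on $\overline{\mathbb S}$. Hence $(e_n^i)_n$ is bounded in $H^2$ and tends to $0$ pointwise in $\mathbb S$. It follows that $c_n-e_n^i$ converges weakly to the same function $c$ for both values of $i$. Almost everywhere on the boundary, $|c_n-e_n^i|$ is bounded by the integrand in \eqref{eq:key1}. The seminorm $h\mapsto\int_{E_i}|h|\,d\omega$ is weakly lower semicontinuous on $L^2(\omega)$, so
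\[
\fint_{E_i}|c|\,d\omega\le a_i,\qquad i=0,1.
\]
Finally, \eqref{eq:jensen} and the concavity of the logarithm yield
\[
r\le|c(\theta)|\le\prod_{i=0,1}\Big(\fint_{E_i}|c|\,d\omega\Big)^{\omega(E_i)}\le a_0^{\omega(E_0)}a_1^{\omega(E_1)}.\qedhere
\]
\end{proof}

Adapted operators are one source of the functions $A_n$. Indeed, if $R:\oX\to\oY$ is adapted and $(f_n)$ is bounded in $\cF(\oX)$, then $A_n:=Rf_n$ has the form required in Definition \ref{def:defect}, because $|\xi(f_n(z))|\le\|\xi\|\,\|f_n\|$ for $\xi\in(X_0+X_1)^*$. A second source is the Riesz projection, whose use in this problem goes back to \cite{CK95}.

\begin{lemma}\label{lem:UMD}
Assume that $\Delta(\oY)$ is dense in $Y_j$, and let $Z$ be a UMD space contractively embedded in $Y_j$. Let $E\subseteq\partial_j$ have positive measure, and let $(F_n)$ be bounded in $\cF(\oY)$. Suppose that each $F_n$ maps $E$ continuously into $Z$, and that $\bigcup_nF_n(E)$ is covered by finitely many balls of $Z$ of radius $b>0$. Then a subsequence of $(F_n)$ has defect at most $7\rho(Z)b$ on $E$.
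\end{lemma}

\begin{proof}
Let $V\subseteq Z$ be the span of the centers. Choose measurable functions $u_n$ which vanish off $E$, take their values on $E$ among the centers, and are such that
\[
w_n:=\mathbf 1_EF_n-u_n\quad\text{satisfies}\quad\|w_n\|_Z\le b\,\mathbf 1_E.
\]
By \eqref{eq:dense}, there are $\xi_1,\dots,\xi_l\in(Y_0+Y_1)^*$, of norm at most $1$ on $Z$, with $\|v\|_Z\le2\max_i|\xi_i(v)|$ for $v\in V$. Pass to a subsequence along which each $\xi_i(F_n)$ converges weakly in $H^2$.

We claim that $\cR^\perp(\mathbf 1_E\,\xi_i(F_n))$ is then a Cauchy sequence in $L^2(\omega)$. This is true with a trigonometric polynomial $p$ in place of $\mathbf 1_E$, since $h\mapsto\cR^\perp(ph)$ has finite rank on $H^2$. As the functions $\xi_i(F_n)$ are uniformly bounded, the claim follows by approximating $\mathbf 1_E$ in $L^2(\omega)$.

The function $\cR^\perp(u_n-u_m)$ takes values in $V$. Therefore, almost everywhere,
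\[
\|\cR^\perp(u_n-u_m)\|_Z\le2\|\cR^\perp(w_n-w_m)\|_Z+2\sum_i\big|\cR^\perp\big(\mathbf 1_E\,\xi_i(F_n-F_m)\big)\big|.
\]
By the claim,
\[
\limsup_{n,m\to\infty}\|\cR^\perp(u_n-u_m)\|_{L^2(\omega;Z)}\le4\rho(Z)\,b\,\omega(E)^{1/2}.
\]
Put $A_n:=\cR u_n$. Its coefficients in a basis of $V$ are bounded in $H^2$, and $F_n-A_n=w_n+\cR^\perp u_n$ on $E$. By the Cauchy--Schwarz inequality, the upper limit in Definition \ref{def:defect} is at most $2b+4\rho(Z)b$. Replacing the basis vectors by elements of $\Delta(\oY)$ sufficiently close to them in $Y_j$ increases this upper limit by at most $b$.
\end{proof}

\subsection{The compactness theorem}

We first prove a statement about families of analytic functions. It is of the type obtained in \cite[\S 9.6]{Cal64} under a simultaneous approximation hypothesis.

\begin{theorem}\label{thm:families}
Let $\oY$ be a Banach couple such that $Y_0^\circ$ has the AP or is a UMD space. Let $\mathscr B\subseteq\cF(\oY)$ be bounded. Suppose that $\{F(\zeta):F\in\mathscr B\}$ is relatively compact in $Y_0$ for every $\zeta$ in a subset of $\partial_0$ of positive measure. Then $\{F(\theta):F\in\mathscr B\}$ is relatively compact in $Y_\theta$.
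\end{theorem}

\begin{proof}
By \eqref{eq:regular} we may assume that $\oY$ is regular. We may also assume that $\mathscr B$ lies in the unit ball. If the conclusion fails, there are $r>0$ and $F_n\in\mathscr B$ with $\|F_n(\theta)-F_m(\theta)\|_{Y_\theta}\ge r$ for $n\ne m$.

The measurable functions
\[
d_k(\zeta):=\sup_n\min_{m\le k}\|F_n(\zeta)-F_m(\zeta)\|_{Y_0},\qquad\zeta\in\partial_0,
\]
decrease to $0$ on a set of positive measure. By Egorov's theorem, the convergence is uniform on a compact set $E\subseteq\partial_0$ with $\omega(E)>0$. Each set $\bigcup_{m\le k}F_m(E)$ is compact in $Y_0$. Hence the closure $K$ of $\bigcup_nF_n(E)$ is compact in $Y_0$.

Fix $\varepsilon>0$. If $Y_0$ has the AP, take $P$ from Lemma \ref{lem:adapted}(a). The choice $A_n=PF_n$ shows that $(F_n)$ has defect at most $2\varepsilon$ on $E$. If $Y_0$ is UMD, Lemma \ref{lem:UMD} with $Z=Y_0$ and $b$ small gives the same conclusion for a subsequence. On $\partial\mathbb S\setminus E$, the choice $A_n=0$ shows that the defect is at most $2$. Proposition \ref{prop:key} now gives
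\[
r\le2\varepsilon^{\omega(E)}.
\]
Since $E$ does not depend on $\varepsilon$, this is a contradiction.
\end{proof}

We can now prove the main result announced in the introduction.

\begin{theorem}\label{thm:calderon}
Let $\oX$ and $\oY$ be Banach couples, and assume that the closure of $Y_0\cap Y_1$ in $Y_0$ has the approximation property. If $T:\oX\to\oY$ and $T:X_0\to Y_0$ is compact, then $T:[X_0,X_1]_\theta\to[Y_0,Y_1]_\theta$ is compact for every $\theta\in(0,1)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:families} to $\mathscr B=\{Tf:f\in\cF(\oX),\ \|f\|\le1\}$.
\end{proof}

\begin{remark}
The hypothesis concerns $Y_0^\circ$ rather than $Y_0$, and the distinction matters. By \cite{CKM96}, the problem for arbitrary couples reduces to one particular target couple, in which $Y_0$ is an $L^\infty$ space and therefore has the AP. That couple is not regular, so Theorem \ref{thm:calderon} makes no assertion about arbitrary couples.
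\end{remark}

\section{Quantitative interpolation}\label{sec:quant}

\subsection{The measure of non-compactness}

For $T:\oX\to\oY$ and $j=0,1$, define
\[
\alpha_j(T):=\inf\big\{\|T-R\|_{X_j\to Y_j}:\ R:\oX\to\oY\text{ adapted}\big\}\le\|T_j\|.
\]

\begin{theorem}\label{thm:beta}
Let $\oX$ and $\oY$ be Banach couples and let $T:\oX\to\oY$. Then
\[
\beta(T_\theta)\le a_0^{1-\theta}a_1^\theta,
\]
where, independently for $j=0$ and $j=1$, one may take any of the following values:
\begin{enumerate}
\item $a_j=2\alpha_j(T)$, with no further hypothesis.
\item $a_j=2(1+\lambda)\beta(T_j)$, if $Y_j$ has the adapted BAP with constant $\lambda$.
\item $a_j=8\beta(T_j)$, if $Y_j^\circ=Y_j$ and one of $X_j$, $Y_j$ is reflexive with the AP.
\item $a_j=42\rho(W)\beta(T_j)$, if $Y_j^\circ=Y_j$ and $W\in\{X_j,Y_j\}$ is a UMD space.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\beta(T_\theta)>0$. Let $0<r<\beta(T_\theta)$. We can choose inductively $f_n\in\cF(\oX)$, with $\|f_n\|\le1$, such that the functions $F_n:=Tf_n$ satisfy $\|F_n(\theta)-F_m(\theta)\|_{Y_\theta}\ge r$ for $n\ne m$. By Proposition \ref{prop:key}, it suffices to prove the following for each $j$ and each $a>a_j$: every subsequence of $(F_n)$ has a further subsequence with defect at most $a$ on $\partial_j$.

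If $R$ is adapted, the choice $A_n=Rf_n$ gives defect at most $2\|T-R\|_{X_j\to Y_j}$. This proves (a). In case (b), $PT$ is adapted whenever $P$ is, so \eqref{eq:net} gives $\alpha_j(T)\le(1+\lambda)\beta(T_j)$. Together with Lemma \ref{lem:adapted}(b), this also proves (c) when the hypothesis is on $Y_j$. Case (d) with $W=Y_j$ follows from Lemma \ref{lem:UMD}.

It remains to treat the hypotheses on $X_j$. Fix $b>\beta(T_j)$, and cover $T(B_{X_j})$ by finitely many balls of radius $b$ with centers $y_i$. Choose $y_i^*\in Y_j^*$ with $\|y_i^*\|\le1$ and $y_i^*(y_i)=\|y_i\|$, and let
\[
M:=\{x\in X_j:y_i^*(Tx)=0\text{ for all }i\}.
\]
If $x\in B_M$ and $\|Tx-y_i\|\le b$, then $\|y_i\|=y_i^*(y_i-Tx)\le b$. Hence $\|T_j|_M\|\le2b$. Let $Q:X_j\to X_j/M$ be the quotient map, which has finite rank, and put $L:=2b+\|T_j\|$. Approximating $x$ by an almost nearest point of $M$, we obtain
\begin{equation}\label{eq:Q}
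\|Tx\|_{Y_j}\le2b\|x\|+L\|Qx\|,\qquad x\in X_j.
\end{equation}

Suppose that $X_j$ is reflexive with the AP, and let $\varepsilon>0$. Applying \eqref{eq:groth} to the unit ball of $M^\perp\subseteq X_j^*$, we find a finite rank contraction $P$ on $X_j$ with $\|Q(I-P)\|\le\varepsilon$. By \eqref{eq:Q}, $\|T_j-T_jP\|\le4b+L\varepsilon$. Lemma \ref{lem:adapted}(b) then gives $\alpha_j(T)\le4\beta(T_j)$, which completes (c).

Finally, suppose that $X_j$ is UMD, and consider the equivalent norm
\[
|x|:=\big(8b^2\|x\|^2+2L^2\|Qx\|^2\big)^{1/2}.
\]
Let $Z:=T(X_j)$, with the quotient norm induced by $|\cdot|$. By \eqref{eq:Q}, $Z$ embeds contractively in $Y_j$. It is isometric to a quotient of a subspace of $X_j\oplus_2(X_j/M)$, so $\rho(Z)\le\rho(X_j)$. Split $B_{X_j}$ into finitely many sets whose images under $Q$ have sufficiently small diameter. Each of these sets has $|\cdot|$-diameter at most $6b$. Lemma \ref{lem:UMD}, with $6b$ in place of $b$, completes the proof of (d).
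\end{proof}

Item (d) is a quantitative form of the UMD theorem of Cwikel and Kalton \cite{CK95}. Item (c) at $j=0$, combined with (a) at $j=1$, gives a counterpart of Theorem \ref{thm:calderon} on the domain side: its conclusion also holds if $Y_0^\circ=Y_0$ and $X_0$ is reflexive with the AP.

\subsection{A characterization for the essential norm}

We shall need a renorming, modelled on the one that Astala and Tylli \cite{AsT87} used for a single space. Given a couple $\oY$, a finite-dimensional subspace $V\subseteq\Delta(\oY)$, and $\delta\in(0,1)$, let $\oX=\oY(V,\delta)$ be the couple $\oY$ with the equivalent norms
\[
\|x\|_{X_j}:=\inf_{v\in V}\big(\|v\|_{Y_j}^2+\delta^{-2}\|x-v\|_{Y_j}^2\big)^{1/2}.
\]
Then
\begin{equation}\label{eq:renorm1}
2^{-1/2}\|x\|_{Y_j}\le\|x\|_{X_j}\le\delta^{-1}\|x\|_{Y_j},\qquad\|v\|_{X_j}\le\|v\|_{Y_j}\quad\text{for }v\in V.
\end{equation}
Let $J:\oX\to\oY$ be the identity. The open unit ball of $X_j$ lies in $(V\cap B_{Y_j})+\delta B_{Y_j}$, so $\beta(J_j)\le\delta$. By \eqref{eq:LS},
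\begin{equation}\label{eq:renorm2}
\|J\|^{\ess}_{X_j\to Y_j}\le(1+\lambda)\delta\quad\text{if $Y_j$ has the BCAP with constant $\lambda$.}
\end{equation}

\begin{theorem}\label{thm:ess}
Let $\oY$ be a couple in which each of $Y_0$, $Y_1$ has the adapted BAP. Let $\fF$ be the complex method $[\cdot,\cdot]_\theta$, or the real method $(\cdot,\cdot)_{\theta,q}$ with $1\le q<\infty$. The following statements are equivalent:
\begin{enumerate}
\item There is $C$ such that \eqref{eq:ess} holds for every couple $\oX$ and every $T:\oX\to\oY$.
\item There is $C$ such that $\|T\|^{\ess}_{\fF(\oX)\to\fF(\oY)}\le C\max_j\|T\|^{\ess}_{X_j\to Y_j}$ for every couple $\oX$ and every $T:\oX\to\oY$.
\item $\fF(\oY)$ has the BCAP.
\end{enumerate}
In particular, this applies to regular couples of reflexive spaces with the AP, and to couples of function lattices with order continuous norms and the BAP.
\end{theorem}

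\begin{proof}
Assume (c). The measure of non-compactness of $T:\fF(\oX)\to\fF(\oY)$ is at most $C\beta(T_0)^{1-\theta}\beta(T_1)^\theta$, with $C$ independent of $\oX$ and $T$. This is Theorem \ref{thm:beta}(b) for the complex method, and the main theorem of \cite{CFM99} for the real method. Now \eqref{eq:LS} gives (a). Clearly (a) implies (b).

Assume (b). Fix a finite-dimensional $V\subseteq\Delta(\oY)$ and $\delta\in(0,1)$, and let $\oX=\oY(V,\delta)$. By \eqref{eq:renorm2}, there is a compact operator $K$ with
\[
\|J-K\|_{\fF(\oX)\to\fF(\oY)}\le C'\delta,
\]
where $C'$ does not depend on $V$ or $\delta$. By \eqref{eq:renorm1}, $\fF(\oX)$ is the space $\fF(\oY)$ with an equivalent norm, and
\[
\|x\|_{\fF(\oX)}\le\delta^{-1}\|x\|_{\fF(\oY)},\qquad\|v\|_{\fF(\oX)}\le c\|v\|_{\Delta(\oY)}\quad\text{for }v\in V,
\]
with $c$ depending only on the method. Thus $K$ is a compact operator on $\fF(\oY)$ of norm at most $1+C'$, and $\|v-Kv\|_{\fF(\oY)}\le cC'\delta\|v\|_{\Delta(\oY)}$ on $V$. Since $\Delta(\oY)$ is dense in $\fF(\oY)$, we obtain (c).

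The last assertion follows from Lemma \ref{lem:adapted}.
\end{proof}

\begin{corollary}\label{cor:eight}
Let $\oY$ be a regular couple such that $Y_0$, $Y_1$, and $Y_\theta$ are reflexive and have the AP. Then \eqref{eq:ess} holds for the complex method with $C=8$.
\end{corollary}

\begin{proof}
Use Theorem \ref{thm:beta}(b) and \eqref{eq:LS}, both with $\lambda=1$.
\end{proof}

\section{Counterexamples}\label{sec:examples}

\subsection{Two function lattices}

It is known that interpolation can destroy the AP (cf. \cite{GM91}). Here we exhibit this within uniformly convex function lattices, together with an estimate from which both of our counterexamples follow. The construction is a variant of Szankowski's lattice without the AP \cite{Sza76}, and uses Enflo's method of comparing averaged traces. The additional idea is to assign alternate scales to the two endpoint spaces.

We work on $[0,1]$ with Lebesgue measure, and write $x_1,x_2,\dots$ for the binary digits of $x$. Put $N_m:=m(m+1)$, and split the positive integers into the blocks
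\[
\Lambda_m:=\{n:N_{m-1}<n\le N_m\},\qquad\#\Lambda_m=2m.
\]
Let $V_m$ be the space of functions of the first $N_m$ digits, and let $P_m$ be the conditional expectation onto $V_m$.

For $m\ge6$ let $I_m:=\Lambda_m\times\{0,1\}$. For $\gamma=(n,a)\in I_m$ let $A_\gamma:=\{x:x_n=a\}$. Identify the digits in the preceding block $\Lambda_{m-1}$ with a pair $(u,v)$ of elements of the field with $2^{m-1}$ elements. Since $4m\le2^{m-1}$, we can choose distinct elements $s_\gamma$, $\gamma\in I_m$, of this field. Let $\mathcal P_\gamma$ be the partition of $[0,1]$ according to the value of $u+s_\gamma v$, and let $\mathbb E_\gamma$ be the corresponding conditional expectation. Each cell has measure $\mu_m:=2^{1-m}$. Moreover,
\begin{equation}\label{eq:indep}
\mathcal P_\gamma\text{ and }\mathcal P_{\gamma'}\text{ are independent whenever }\gamma\ne\gamma'.
\end{equation}
Indeed, they depend either on disjoint sets of digits or on two linearly independent forms in the same pair $(u,v)$.

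For $j=0,1$, let $\Y_j$ be the space of measurable functions for which
\begin{equation}\label{eq:norm}
\|f\|_{\Y_j}^4:=\|f\|_{L^2}^4+\sum_{\substack{m\ge6\\ m\equiv j\ (\mathrm{mod}\ 2)}}\frac1{m^3}\sum_{\gamma\in I_m}\int_0^1\big(\mathbb E_\gamma(|f|^2\mathbf 1_{A_\gamma})\big)^2\,dx
\end{equation}
is finite. Note that
\begin{equation}\label{eq:sum}
\sum_{m\ge6}m^{-3}\,\#I_m=4\sum_{m\ge6}m^{-2}<1.
\end{equation}
Hence $\|f\|_{L^2}\le\|f\|_{\Y_j}\le2\|f\|_{L^4}$. By Fatou's lemma and dominated convergence, $\Y_j$ is a Banach function lattice with order continuous norm. It is isometric to a subspace of an $\ell^4$-sum of Hilbert spaces, so it is uniformly convex. Throughout this section we abbreviate $\Delta:=\Y_0\cap\Y_1$ and $V:=\bigcup_mV_m$.

\begin{proposition}\label{prop:lattices}
If $l\equiv j\pmod2$, then $\|P_l\|_{\Y_j\to\Y_j}\le2$. Along these values of $l$, $P_lf\to f$ in $\Y_j$ for every $f\in\Y_j$. In particular, $V$ is dense in $\Y_j$, and $\Y_j$ has the BAP with constant $2$.
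\end{proposition}

\begin{proof}
We have $|P_lf|^2\le P_l|f|^2$. Consider a term of \eqref{eq:norm} with $\gamma\in I_m$. If $m\le l$, then $A_\gamma$ and $\mathcal P_\gamma$ depend only on the first $N_l$ digits, so the term does not increase when $f$ is replaced by $P_lf$. The value $m=l+1$ does not occur. If $m\ge l+2$, then $\mathcal P_\gamma$ is independent of the first $N_l$ digits, so $\mathbb E_\gamma(|P_lf|^2\mathbf 1_{A_\gamma})\le\|f\|_{L^2}^2$. By \eqref{eq:sum}, $\|P_lf\|_{\Y_j}^4\le2\|f\|^4_{\Y_j}$. Bounded functions are dense in $\Y_j$, and for them $P_lf\to f$ in $L^4$.
\end{proof}

Let $\mathcal D_n$ be the family of dyadic intervals of length $2^{-n}$. Let $(w_i)_{i\ge0}$ be the Walsh functions in Paley's order, and write $\widehat f(i):=\int_0^1fw_i\,dx$. For a linear map $S:V\to L^1$, define
\begin{equation}\label{eq:trace}
\tau_n(S):=\sum_{I\in\mathcal D_n}\int_IS\mathbf 1_I\,dx=2^{-n}\sum_{i<2^n}\widehat{Sw_i}(i).
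\end{equation}
The two expressions compute the same normalized trace in two orthogonal bases. If $S$ takes values in a normed space $Y$, put
\[
M_m(S;Y):=\sup\{\|Sf\|_Y:f\in V_m,\ \|f\|_\Delta\le1\}.
\]
We give $\Y_{\theta,\infty}:=(\Y_0,\Y_1)_{\theta,\infty}$ the usual norm $\sup_{t>0}t^{-\theta}K(t,\cdot)$, where $K(t,\cdot)$ is Peetre's functional. Finally, set
\[
\epsilon_m(\Y_j):=\begin{cases}(m^3\mu_m)^{1/4}&\text{if }m\equiv j\pmod 2,\\ 1&\text{otherwise,}\end{cases}
\]
and $\epsilon_m(\Y_{\theta,\infty}):=\eta_m:=\epsilon_m(\Y_0)^{1-\theta}\epsilon_m(\Y_1)^\theta$. The sequence $(\eta_m)$ decays exponentially.

\begin{lemma}\label{lem:trace}
Let $Y$ be one of $\Y_0$, $\Y_1$, $\Y_{\theta,\infty}$, and let $S:V\to Y$ be linear. Then $|\tau_{30}(S)|\le2M_5(S;Y)$ and
\[
|\tau_n(S)-\tau_{n-1}(S)|\le4\epsilon_m(Y)M_m(S;Y),\qquad n\in\Lambda_m,\quad m\ge6.
\]
\end{lemma}

\begin{proof}
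The first bound follows from \eqref{eq:trace}, because $N_5=30$, $\|w_i\|_\Delta\le2$, and $\|\cdot\|_{L^2}\le\|\cdot\|_Y$.

Fix $\gamma\in I_m$ and $R\in\mathcal P_\gamma$. For $f=\mathbf 1_{R\setminus A_\gamma}$, we have $|f|^2\mathbf 1_{A_\gamma}=0$. For $\gamma'\ne\gamma$, \eqref{eq:indep} gives $\mathbb E_{\gamma'}(|f|^2)\le\mu_m$. Thus \eqref{eq:norm} and \eqref{eq:sum} yield
\begin{equation}\label{eq:test1}
\|\mathbf 1_{R\setminus A_\gamma}\|_\Delta\le2\mu_m^{1/2}.
\end{equation}
We also have
\begin{equation}\label{eq:test2}
\int_{R\cap A_\gamma}|h|\,dx\le\mu_m^{1/2}\epsilon_m(Y)\|h\|_Y,\qquad h\in Y.
\end{equation}
To see this when $Y=\Y_j$ and $m\equiv j\pmod 2$, keep only the contribution of $\gamma$ and $R$ in \eqref{eq:norm}. This gives $(\int_{R\cap A_\gamma}|h|^2)^2\le m^3\mu_m\|h\|_{\Y_j}^4$, and \eqref{eq:test2} follows by the Cauchy--Schwarz inequality. For the other value of $j$, use $\|h\|_{L^2}\le\|h\|_{\Y_j}$. Finally, a seminorm bounded by $C_j\|\cdot\|_{\Y_j}$ for $j=0,1$ is bounded by $C_0K(C_1/C_0,\cdot)\le C_0^{1-\theta}C_1^\theta\|\cdot\|_{\Y_{\theta,\infty}}$.

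Now let $n\in\Lambda_m$. Let $\sigma$ be a random function taking independent, uniformly distributed values $\pm1$ on the intervals of $\mathcal D_{n-1}$. For $\gamma\in I_m$, each cell of $\mathcal P_\gamma$ is a union of such intervals. Summing over the two indices $\gamma=(n,0)$ and $\gamma=(n,1)$, we get
\begin{align*}
\tau_{n-1}(S)-\tau_n(S)&=\sum_\gamma\sum_{I\in\mathcal D_{n-1}}\int_{I\cap A_\gamma}S\mathbf 1_{I\setminus A_\gamma}\,dx\\
&=\sum_\gamma\sum_{R\in\mathcal P_\gamma}\operatorname{Ave}_\sigma\int_{R\cap A_\gamma}\sigma\,S(\sigma\mathbf 1_{R\setminus A_\gamma})\,dx.
\end{align*}
There are $2/\mu_m$ terms. By \eqref{eq:test1} and \eqref{eq:test2}, each has modulus at most $2\mu_m\epsilon_m(Y)M_m(S;Y)$.
\end{proof}

\subsection{The conjecture of Aksoy and Tylli}

Part (b) of the next theorem excludes \eqref{eq:ess}, and also every weaker estimate that would transfer smallness of the essential norm for operators of bounded norm.

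\begin{theorem}\label{thm:AT}
The following statements hold:
\begin{enumerate}
\item If $Y$ is a Banach space with continuous inclusions $\Y_0\cap\Y_1\subseteq Y\subseteq(\Y_0,\Y_1)_{\theta,\infty}$ for some $\theta\in(0,1)$, then $Y$ fails the CAP.
\item There are a regular couple $(Z_0,Z_1)$ of uniformly convex spaces with the BAP, and a uniformly bounded sequence of operators $T^{(m)}$ on this couple, such that
\[
\lim_{m\to\infty}\|T^{(m)}\|^{\ess}_{Z_j\to Z_j}=0\quad\text{for }j=0,1,\qquad\inf_m\|T^{(m)}\|^{\ess}_{Z\to Z}>0,
\]
whenever $Z=[Z_0,Z_1]_\theta$ or $Z=(Z_0,Z_1)_{\theta,q}$, with $0<\theta<1$ and $1\le q\le\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K:\Delta\to\Y_{\theta,\infty}$ be compact. The set $\{Kw_i:i\ge0\}$ is relatively compact in $L^2$ and $(w_i)$ is orthonormal, so $\widehat{Kw_i}(i)\to0$. Hence $\tau_n(I-K)\to1$. Summing the estimates of Lemma \ref{lem:trace} gives
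\[
1\le2M_5(I-K;\Y_{\theta,\infty})+\sum_{l\ge6}8l\,\eta_l\,M_l(I-K;\Y_{\theta,\infty}).
\]
Since $\sum_ll^2\eta_l<\infty$, there is $c_\theta>0$ such that
\begin{equation}\label{eq:obstruction}
\sup_{l\ge5}\frac{M_l(I-K;\Y_{\theta,\infty})}{l}\ge c_\theta\quad\text{for every compact }K:\Delta\to\Y_{\theta,\infty}.
\end{equation}

The set $\bigcup_{l\ge5}\{f\in V_l:\|f\|_\Delta\le1/l\}$ is compact in $\Delta$, and hence in $Y$. By \eqref{eq:obstruction}, compact operators on $Y$ cannot approximate the identity uniformly on it. This proves (a).

For (b), write $\oY=(\Y_0,\Y_1)$. Let $\oX^m:=\oY(V_m,1/m)$, $m\ge5$, be the renormed couples of Section \ref{sec:quant}, and define
\[
Z_j:=\big(\Y_j\oplus X_j^5\oplus X_j^6\oplus\cdots\big)_{\ell^2}.
\]
This is a regular couple. The space $Z_j$ is isometric to a quotient of a subspace of $\ell^2(\Y_j)$, so it is uniformly convex. Each summand has the AP. Therefore $Z_j$ has the AP, and by \eqref{eq:groth} the BAP.

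Let $T^{(m)}$ move the coordinate in $X_j^m$ to the first position and discard all other coordinates. By \eqref{eq:renorm1}, \eqref{eq:renorm2}, and Proposition \ref{prop:lattices},
\[
\|T^{(m)}\|_{Z_j\to Z_j}\le\sqrt2,\qquad\|T^{(m)}\|^{\ess}_{Z_j\to Z_j}\le3/m.
\]

Let $\fF$ be one of the methods in the statement. The coordinate embeddings and projections are contractions. So the essential norm of $T^{(m)}$ on $\fF(Z_0,Z_1)$ is at least that of the identity $J:\fF(\oX^m)\to\fF(\oY)$. For every couple $\oU$, the inclusions $\Delta(\oU)\subseteq\fF(\oU)\subseteq(U_0,U_1)_{\theta,\infty}$ have norms bounded in terms of the method alone. Moreover, \eqref{eq:renorm1} gives
\[
\|f\|_{\Delta(\oX^m)}\le l\,\|f\|_\Delta,\qquad f\in V_l,\quad l\ge5.
\]
Indeed, one can use the constant $1$ if $l\le m$ and the constant $m$ if $l>m$. Thus every compact $K:\fF(\oX^m)\to\fF(\oY)$ satisfies
\[
M_l(I-K;\Y_{\theta,\infty})\le Cl\,\|J-K\|_{\fF(\oX^m)\to\fF(\oY)},\qquad l\ge5,
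\]
with $C$ independent of $m$. By \eqref{eq:obstruction}, the essential norm of $J$ is at least $c_\theta/C$.
\end{proof}

\begin{remark}
By part (a) and Theorem \ref{thm:ess}, \eqref{eq:ess} already fails for the lattice target $(\Y_0,\Y_1)$. Hence the boundedness of the maximal operator in the interpolation theorem of \cite{Mar26} cannot be replaced by the BAP of the endpoint lattices. This is so even if the BAP is given on each of them by dyadic averaging operators.
\end{remark}

\subsection{Other interpolation functors}

An interpolation functor $\fF$ is {\tt exact of exponent} $\theta$ if
\[
\|S\|_{\fF(\oX)\to\fF(\oY)}\le[S]:=\|S_0\|^{1-\theta}\|S_1\|^\theta\qquad\text{for every }S:\oX\to\oY.
\]
The complex method has this property. We now show that the property alone does not imply Theorem \ref{thm:calderon}. The functor below is a variant of the maximal functor of Aronszajn and Gagliardo \cite{AG65}.

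\begin{theorem}\label{thm:functor}
There are regular couples $\oX$ and $\oY$, with $Y_0$ and $Y_1$ uniformly convex and having the BAP, and an operator $J:\oX\to\oY$ which is compact at both endpoints, with the following property. For every $\theta\in(0,1)$ there is an interpolation functor $\fF$, exact of exponent $\theta$, such that $J:\fF(\oX)\to\fF(\oY)$ is not compact.
\end{theorem}

\begin{proof}
Let $X$ be the space of sums $f=\sum_{m\ge5}f_m$ with $f_m\in V_m$ and $\sum_mm\|f_m\|_\Delta<\infty$, normed by the infimum of the latter quantity. It is a Banach space in which $V$ is dense. Its inclusion in $\Delta$ is compact, because the terms with $m>l$ contribute at most $l^{-1}\sum_mm\|f_m\|_\Delta$ to the norm in $\Delta$.

Identify each function with its sequence of Walsh coefficients. On the space of all sequences, let $D$ multiply the $k$-th entry by $t_k:=2^{2^k}$. Define
\[
\oX:=(X,D^{-1}X),\qquad\oY:=(\Y_0,D^{-1}\Y_1),
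\]
with the norms that make $D:X_1\to X$ and $D:Y_1\to\Y_1$ isometries. Both couples are regular, since $V$ is dense in all four spaces. The inclusion $J:\oX\to\oY$ is compact at both endpoints.

Fix $\theta$. Below, $C$ depends only on $\theta$. For $n\ge30$ put
\[
a_n:=2^{-n}\sum_{2^n\le i<2^{n+1}}t_i^{-\theta}w_i,\qquad b_n(y):=\sum_{2^n\le k<2^{n+1}}t_k^\theta\,\widehat y(k).
\]
Then $b_l(a_n)$ equals $1$ if $l=n$ and $0$ otherwise. We shall repeatedly use the inequality
\begin{equation}\label{eq:geom}
\sum_{\nu\in\mathbb Z}\min\big\{A\,2^{\nu\theta},B\,2^{\nu(\theta-1)}\big\}\le CA^{1-\theta}B^\theta,\qquad A,B\ge0.
\end{equation}
We have $|\widehat y(k)|\le\min\{\|y\|_{Y_0},t_k^{-1}\|y\|_{Y_1}\}$. For $i<2^{n+1}$ we have $w_i\in V_n$, so $\|w_i\|_{X_0}\le2n\le2^n$ and $\|w_i\|_{X_1}\le2^nt_i$. Thus $K(s,a_n;\oX)\le\sum_it_i^{-\theta}\min\{1,st_i\}$, and \eqref{eq:geom} gives
\begin{equation}\label{eq:ab}
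\|a_n\|_{(X_0,X_1)_{\theta,\infty}}\le C,\qquad|b_n(y)|\le C\|y\|_{Y_0}^{1-\theta}\|y\|_{Y_1}^\theta\quad\text{for }y\in\Delta(\oY).
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
|b_l(Sa_n)|\le C[S]\qquad\text{for all }l,n\ge30\text{ and }S:\oX\to\oY.
\end{equation}
Expand $b_l(Sa_n)$ as a sum of terms $2^{-n}(t_k/t_i)^\theta\,\widehat{Sw_i}(k)$. Each has modulus at most
\[
\min\big\{\|S_0\|(t_k/t_i)^\theta,\ \|S_1\|(t_k/t_i)^{\theta-1}\big\}.
\]
The integers $2^k-2^i$ with $k\ne i$ are distinct. By \eqref{eq:geom}, the terms with $k\ne i$ contribute at most $C[S]$.

Terms with $k=i$ occur only when $l=n$, and they add up to $2\tau_{n+1}(S)-\tau_n(S)$. The operators $S^{(0)}:=S:X\to\Y_0$ and $S^{(1)}:=DSD^{-1}:X\to\Y_1$ have the same diagonal entries, and therefore the same traces $\tau_p$. They satisfy $M_m(S^{(j)};\Y_j)\le m\|S_j\|$. Apply Lemma \ref{lem:trace} to both and take weighted geometric means. This gives $|\tau_{30}(S)|\le10[S]$ and
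\[
|\tau_p(S)-\tau_{p-1}(S)|\le4m\,\eta_m[S],\qquad p\in\Lambda_m,\quad m\ge6.
\]
Hence $\sup_{p\ge30}|\tau_p(S)|\le C[S]$, and \eqref{eq:claim} follows.

For an arbitrary couple $\oU$, let $\fF(\oU)$ consist of those $u\in(U_0,U_1)_{\theta,\infty}$ for which
\[
\|u\|_{\fF(\oU)}:=\|u\|_{(U_0,U_1)_{\theta,\infty}}+\sup\big\{|b_l(Su)|:\ l\ge30,\ S:\oU\to\oY,\ [S]\le1\big\}
\]
is finite. This space is complete, because each functional $u\mapsto b_l(Su)$ is continuous on $U_0+U_1$. It contains $\Delta(\oU)$ continuously, by \eqref{eq:ab}. Since $[ST]\le[S][T]$, $\fF$ is an interpolation functor which is exact of exponent $\theta$.

By \eqref{eq:ab} and \eqref{eq:claim}, $(a_n)$ is bounded in $\fF(\oX)$. Taking $S$ to be the identity of $\oY$, we get $\|a_n-a_l\|_{\fF(\oY)}\ge|b_n(a_n-a_l)|=1$ for $n\ne l$. Therefore $J:\fF(\oX)\to\fF(\oY)$ is not compact.
\end{proof}

\section{Applications}\label{sec:appl}

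\subsection{Multilinear operators and analytic families}

No operator appears in Theorem \ref{thm:families}, so it applies equally well to multilinear maps and to analytic families. Compactness is needed only on a boundary set of positive measure.

\begin{theorem}
Let $\oX^1,\dots,\oX^d$ and $\oY$ be Banach couples, where $Y_0^\circ$ has the AP or is a UMD space. Let
\[
T(z):\Delta(\oX^1)\times\dots\times\Delta(\oX^d)\to Y_0+Y_1,\qquad z\in\overline{\mathbb S},
\]
be $d$-linear maps with the following properties:
\begin{enumerate}
\item There is $M$ such that, whenever $f_k\in\cG(\oX^k)$ for $1\le k\le d$, the function $z\mapsto T(z)(f_1(z),\dots,f_d(z))$ belongs to $\cF(\oY)$ and has norm at most $M\prod_k\|f_k\|$.
\item For every $\zeta$ in a subset of $\partial_0$ of positive measure, the values $T(\zeta)(x_1,\dots,x_d)$ with $\max_k\|x_k\|_{X_0^k}\le1$ form a relatively compact subset of $Y_0$.
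\end{enumerate}
Then $T(\theta)$ extends to a compact $d$-linear map $X^1_\theta\times\dots\times X^d_\theta\to Y_\theta$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:families} to the family of functions in (a) with $\max_k\|f_k\|\le1$. By Stafney's lemma \cite[Lemma 2.5]{Sta69}, every $x\in\Delta(\oX^k)$ with $\|x\|_{X^k_\theta}<1$ equals $f(\theta)$ for some $f\in\cG(\oX^k)$ with $\|f\|<1$. Hence $T(\theta)$ maps all $d$-tuples of such vectors into one compact subset of $Y_\theta$. The result follows because $\Delta(\oX^k)$ is dense in $X^k_\theta$.
\end{proof}

\subsection{Variable exponent Lebesgue spaces}

Let $(\Sigma,\mu)$ be a $\sigma$-finite non-atomic measure space. Let $q(\cdot)$ be a measurable exponent whose essential infimum $q_-$ and essential supremum $q_+$ satisfy $1<q_-\le q_+<\infty$. The space $L^{q(\cdot)}$ has unit ball $\{f:\int|f(x)|^{q(x)}\,d\mu\le1\}$. It is reflexive, and its norm is order continuous (cf. \cite[Chapter 3]{DHHR11}). For a measurable function $w$ with $0<w<\infty$, put $\|f\|_{L^{q(\cdot)}(w)}:=\|fw\|_{L^{q(\cdot)}}$.

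In \cite{Mar26}, \eqref{eq:ess} is proved on spaces of homogeneous type for constant exponents with Muckenhoupt weights, and for log-H\"older continuous exponents. These restrictions can be removed.

\begin{theorem}
Let $q_0(\cdot)$, $q_1(\cdot)$ be exponents and $w_0$, $w_1$ weights as above. Put $1/q_\theta=(1-\theta)/q_0+\theta/q_1$, $w_\theta=w_0^{1-\theta}w_1^\theta$, and $Y_j=L^{q_j(\cdot)}(w_j)$. Then, for every couple $\oX$ and every $T:\oX\to\oY$,
\[
\|T\|^{\ess}_{X_\theta\to L^{q_\theta(\cdot)}(w_\theta)}\le16\big(\|T\|^{\ess}_{X_0\to Y_0}\big)^{1-\theta}\big(\|T\|^{\ess}_{X_1\to Y_1}\big)^\theta.
\]
\end{theorem}

\begin{proof}
We first check that every space $L^{q(\cdot)}(w)$ has the AP. Multiplication by $w$ reduces this to $w=1$, and order continuity reduces it to $\mu(\Sigma)<\infty$.

Fix a finite partition $\mathcal Q$ of $\Sigma$ into sets of positive measure, and an integer $L\ge2$. Since $\mu$ is non-atomic, each $Q\in\mathcal Q$ splits into sets $Q_1,\dots,Q_L$ of equal measure for which there are numbers $r_k\ge1$ with $q\le r_k$ a.e. on $Q_k$ and $q\ge r_k$ a.e. on $Q_{k+1}$. Define
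\[
Pf:=\sum_{Q\in\mathcal Q}\sum_{k<L}\mathbf 1_{Q_k}\fint_{Q_{k+1}}f\,d\mu.
\]
For $k<L$ and a.e. $x\in Q_k$, Jensen's inequality gives
\[
|Pf(x)|^{q(x)}\le1+\fint_{Q_{k+1}}|f|^{r_k}\,d\mu\le2+\fint_{Q_{k+1}}|f(y)|^{q(y)}\,d\mu(y).
\]
Hence $\|P\|\le1+2\mu(\Sigma)$. If $f$ is constant on the sets of $\mathcal Q$, then $Pf=f$ outside a set of measure $\mu(\Sigma)/L$, on which $Pf=0$. Since simple functions are dense, the AP follows.

By order continuity, $\oY$ is regular and $Y_\theta$ is isometrically the Calder\'on product $Y_0^{1-\theta}Y_1^\theta$ (cf. \cite[\S 13.6]{Cal64}). The factorization $|f|=f_0^{1-\theta}f_1^\theta$ with $f_j=w_j^{-1}|fw_\theta|^{q_\theta/q_j}$ gives the first of the inequalities
\[
\|f\|_{Y_\theta}\le\|f\|_{L^{q_\theta(\cdot)}(w_\theta)}\le2\|f\|_{Y_\theta}.
\]
The second follows from Young's inequality, in the form $(a^{1-\theta}b^\theta)^{q_\theta}\le a^{q_0}+b^{q_1}$. Thus $Y_0$, $Y_1$, and $Y_\theta$ are reflexive with the AP, and Corollary \ref{cor:eight} gives the result.
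\end{proof}

\end{document}
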